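\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Ric}{{\bf Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\bX}{\bar{X}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large Rigidity of Einstein Finsler Manifolds\\
with Negative Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A closed Finsler manifold of constant negative flag curvature is Riemannian. We ask whether the same conclusion follows from the Einstein equation, which restricts only the trace of the curvature. We prove that it does if the flag curvature is sufficiently pinched, the pinching depending only on the dimension and on a bound for finitely many derivatives of the curvature. For arbitrary negative flag curvature we prove a gap theorem for the mean Cartan torsion. In particular, a negatively curved Riemannian Einstein metric on a closed manifold of dimension at least three is locally rigid among all Einstein Finsler metrics.
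\end{abstract}

\bigskip

\section{Introduction}

A basic problem in Finsler geometry is to find out how many Einstein metrics are gained by giving up the quadratic restriction. A Finsler metric $F$ is {\it Einstein} if its Ricci curvature satisfies $\Ric=\kappa F^2$ for a function $\kappa=\kappa(x)$. This is one equation for one unknown function on the sphere bundle, so one may hope for many solutions. Indeed, S.S. Chern asked whether every manifold carries one (see \cite{BaRo}). In positive curvature, even the round sphere has non-Riemannian Einstein deformations.

In negative curvature the evidence points the other way. H. Akbar-Zadeh showed that a closed Finsler manifold with flag curvature ${\bf K}=-1$ is Riemannian \cite{AZ}. D. Bao and C. Robles showed that among Randers metrics a negative Ricci constant is enough \cite{BaRo}. This leads to the Ricci version of Akbar-Zadeh's theorem: {\it is every closed Einstein Finsler manifold of negative flag curvature Riemannian?} For general Finsler metrics in dimension $n\geq 3$ the question has, to our knowledge, been open even in an arbitrarily small neighborhood of a hyperbolic metric.

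We settle this local problem near every negatively curved Riemannian metric, and we prove a pinching theorem in which nothing is assumed about the distance from Riemannian metrics. The results also apply to {\it Ricci-quadratic} metrics, those for which $\Ric$ is a quadratic form on each tangent space. Below, ${\bf R}$, ${\bf C}$, ${\bf I}$ and ${\bf S}$ are the Riemann curvature, the Cartan torsion, the mean Cartan torsion and the S-curvature. We write $|T|_k$ for the maximum, over the unit sphere bundle, of the covariant derivatives of $T$ of order at most $k$ (see Section \ref{sectionP}).

\begin{thm}\label{thmpinch}
For each $n\geq 3$ there is an integer $k=k(n)$, and for each $\Lambda>0$ there is $\e=\e(n,\Lambda)>0$, with the following property. Let $(M,F)$ be a closed $n$-dimensional Finsler manifold with
\[ -1-\e\leq {\bf K}\leq -1, \qquad |{\bf R}|_k\leq\Lambda .\]
If $F$ is Einstein or Ricci-quadratic, then $F$ is Riemannian.
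\end{thm}

When ${\bf K}=-1$, all derivatives of ${\bf R}$ vanish and this is Akbar-Zadeh's theorem. No bound is required on the Cartan torsion, the reversibility, the diameter or the injectivity radius. Without pinching, we have a gap theorem.

\begin{thm}\label{thmgap}
For $n\geq 3$ and $b\geq 1$ there is an integer $k=k(n,b)$, and for each $\Lambda>0$ there is $\e=\e(n,b,\Lambda)>0$, with the following property. Let $(M,F)$ be a closed $n$-dimensional Finsler manifold, Einstein or Ricci-quadratic, with
\[ -b\leq{\bf K}\leq -1,\qquad |{\bf R}|_k+|{\bf C}|_k\leq\Lambda .\]
\begin{enumerate}
\item[(a)] If $|{\bf I}|_0\leq\e$, then $F$ is Riemannian.
\item[(b)] If $|{\bf S}|_2\leq\e$, then $F$ is Riemannian.
\end{enumerate}
\end{thm}

The condition on $\Ric$ is needed, since the other hypotheses hold for small perturbations of a hyperbolic metric after rescaling. Completeness is no substitute for compactness in Theorem \ref{thmpinch}: the Hilbert metric of a smooth strongly convex domain is complete with ${\bf K}=-1$, and it is Riemannian only for an ellipsoid. The sign of the curvature matters too. Zermelo navigation on $S^n$ along a small Killing field gives non-Riemannian metrics with ${\bf K}=1$ which are $C^\infty$-close to the round one \cite{BaRo}. In Section \ref{sectionExample} we show that there is no gap under the weaker assumption ${\bf K}\leq 0$.

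\begin{cor}\label{corlocal}
Let $(M,\alpha_0)$ be a closed Riemannian manifold of negative sectional curvature and dimension $n\geq3$.
\begin{enumerate}
\item[(a)] Every Einstein or Ricci-quadratic Finsler metric in a suitable $C^\infty$ neighborhood of $\alpha_0$ is Riemannian.
\item[(b)] If $\alpha_0$ is Einstein, then every Einstein Finsler metric in a suitable $C^\infty$ neighborhood of $\alpha_0$ is isometric to a constant multiple of $\alpha_0$.
\item[(c)] A continuous path (in the $C^\infty$ topology) of Einstein Finsler metrics with ${\bf K}<0$ which starts at $\alpha_0$ consists of Riemannian metrics.
\end{enumerate}
\end{cor}

Part (b) applies, for instance, to all closed real, complex, quaternionic and Cayley hyperbolic manifolds of dimension at least three.

It is a well-known question whether three-dimensional Einstein Finsler manifolds have constant flag curvature. This is so for Randers metrics \cite{BaRo}, while singular counterexamples on $S^3$ are given in \cite{ChSh}. Since it is so for Riemannian metrics, we obtain

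\begin{cor}
A closed three-dimensional Einstein Finsler manifold satisfying the hypotheses of Theorem \ref{thmpinch} is a Riemannian manifold of constant negative curvature.
\end{cor}

Our starting point is the argument of Z. Shen \cite{Sh1}, who proved that a closed Finsler manifold with ${\bf K}<0$ and constant S-curvature is Riemannian. He observed that ${\bf I}$ is then a Jacobi field along each geodesic, so that its length is convex and bounded. For an Einstein metric the Jacobi equation for ${\bf I}$ has a source term, and we use his idea in two ways. In Section \ref{sectionC} we apply it to the inhomogeneous equations for ${\bf C}$ and for its derivatives of even order. This shows that a pinched metric is nearly Riemannian. In Section \ref{sectionL} we use the convexity of Jacobi fields in an integrated form, the Carleman estimate of G. Paternain and M. Salo \cite{PaSa}. Together with a computation of the linearized Ricci curvature, it shows that the non-quadratic part of $\Ric$ controls the non-quadratic part of $F^2$.

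Several other devices are borrowed. The descent through spherical harmonics goes back to Guillemin--Kazhdan \cite{GuKa}. The use of parity under pinching is modeled on Feres--Katok \cite{FeKa}. The passage from a linear estimate with loss of derivatives to a nonlinear statement by interpolation is familiar from length spectrum rigidity \cite{GuLe}.

The earlier rigidity theorems that we know of impose an identity on the full Riemann curvature or on a non-Riemannian quantity, or they assume a special form of $F$. Besides \cite{AZ}, \cite{BaRo} and \cite{Sh1}, there are results for closed negatively curved manifolds with parallel curvature \cite{Fo}, with scalar flag curvature \cite{MoSh}, and with vanishing mean Landsberg curvature \cite{Wu}. Constant S-curvature in the absence of conjugate points is studied in the recent paper \cite{GGR}. On a surface the Ricci curvature is the full curvature, and closed Einstein surfaces with ${\bf K}<0$ are known to be Riemannian (see \cite{FoRu}). We do not settle the question above in full: for $n\geq3$ it remains open for metrics which are neither pinched nor nearly Riemannian in the sense of our theorems.

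\section{Preliminaries}\label{sectionP}

Manifolds are connected. Finsler metrics are $C^\infty$ on $TM_o:=TM\setminus\{0\}$, have positive definite fundamental tensor $g_{ij}=\frac12[F^2]_{y^iy^j}$, and need not be reversible. For the standard facts below see \cite{BCS}, \cite{Sh2}. The spray and the Riemann curvature are given by
\begin{align}
G^i&=\tfrac14 g^{il}\big\{[F^2]_{x^ky^l}y^k-[F^2]_{x^l}\big\},\label{spray}\\
R^i_{\ k}&=2\frac{\pa G^i}{\pa x^k}-y^j\frac{\pa^2G^i}{\pa x^j\pa y^k}
+2G^j\frac{\pa^2G^i}{\pa y^j\pa y^k}-\frac{\pa G^i}{\pa y^j}\frac{\pa G^j}{\pa y^k},\label{Riemann}
\end{align}
and $\Ric:=R^m_{\ m}$. For a unit vector $y$, the endomorphism ${\bf R}=(R^i_{\ k})$ of $y^\perp$ is symmetric, and its quadratic form on unit vectors is the flag curvature. The components of ${\bf C}$ and ${\bf I}$ are $C_{ijk}=\frac12\pa g_{ij}/\pa y^k$ and $I_k=g^{ij}C_{ijk}$. Deicke's theorem \cite{De} says that a Minkowski norm of class $C^4$ with ${\bf I}=0$ is Euclidean.

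\bigskip

Let $P$ be the bundle of frames $(e_1,\dots,e_n)$ such that $y=e_n$ is a unit vector and the frame is orthonormal for $g_{ij}(x,y)$. Indices $a,b$ run from $1$ to $n-1$. The Cartan connection, followed by the projection onto $y^\perp$, is a connection on the $O(n-1)$-bundle $P\to\{F=1\}$. We use it to lift to $P$ the geodesic vector field and the horizontal and vertical lifts of $e_a$. The resulting vector fields are denoted by $X$, $H_a$ and $V_a$. Together with the generators of $O(n-1)$ they form a global frame $\{Y_A\}$ on $P$.

We view a tensor $T$ on $y^\perp$, such as ${\bf R}$, ${\bf C}$ or ${\bf I}$, as a vector-valued function on $P$. Then $|T|_k$ is the largest of the sup norms of its derivatives of order $\leq k$ along $X,H_a,V_a$. The symbol $T*T'$ stands for a bilinear expression with constant coefficients. The structure equations and the Bianchi identities give the following facts.

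\begin{enumerate}
\item[(i)] $[Y_B,Y_C]=c^A_{BC}Y_A$, where the $c^A_{BC}$ are universal polynomials in ${\bf R}$, ${\bf C}$ and their derivatives of order $\leq2$. In particular, for a tensor $T$,
\begin{equation}\label{comm}
\begin{aligned}
XV_aT&=V_aXT-H_aT,\\
XH_aT&=H_aXT+R_{ab}V_bT+(V{\bf R}+{\bf R}*{\bf C})*T .
\end{aligned}
\end{equation}
\item[(ii)] For constant $w^a$, the integral curves of $w^aV_a$ project to the geodesics of the indicatrix $\{F(x,\cdot)=1\}$ with the metric induced by $g_{ij}$. The Ricci curvature of the indicatrix at a unit tangent vector $u$ is
\[ (n-2)+|{\bf C}(u,\cdot,\cdot)|^2-{\bf C}(u,u,{\bf I}).\]
\item[(iii)] With a dot for $\pa/\pa y$ and a bar for the horizontal covariant derivative (see \cite{MoSh}),
\begin{equation}\label{CJacobi}
\begin{aligned}
C_{ijk|p|q}y^py^q+C_{ijm}R^m_{\ k}
=&-\tfrac13\big\{g_{im}R^m_{\ k\cdot j}+g_{jm}R^m_{\ k\cdot i}\big\}\\
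&-\tfrac16\big\{g_{im}R^m_{\ j\cdot k}+g_{jm}R^m_{\ i\cdot k}\big\}.
\end{aligned}
\end{equation}
Its trace can be written in terms of the S-curvature (see \cite[Section 3]{Sh1}):
\begin{equation}\label{IJacobi}
X^2I_a+R_{ab}I_b=XV_a{\bf S}-H_a{\bf S}.
\end{equation}
\end{enumerate}

The {\it Binet--Legendre metric} of $F$ is the Riemannian metric $\alpha=\sqrt{a_{ij}y^iy^j}$ with
\begin{equation}\label{BL}
a^{ij}(x):=\frac{n+2}{{\rm Vol}(B_x)}\int_{B_x}y^iy^j\,dy,\qquad B_x:=\{y\ |\ F(x,y)<1\}.
\end{equation}
It coincides with $F$ when $F$ is Riemannian \cite{MaTr}.

\bigskip

Next let $(M,\alpha)$ be a closed Riemannian manifold with curvature tensor $\Rm$ and unit sphere bundle $SM$. We work in orthonormal frames, sum over repeated indices, and write $\bar R_{ij}=\Rm_{ipjq}y^py^q$ for the Riemann curvature of $\alpha$. On functions and tensors on $TM_o$ we have the vertical derivative $\pa_i=\pa/\pa y^i$ and the horizontal Levi-Civita derivative $\nabla_i$, which commute with each other. Put
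\[ \bX:=y^i\nabla_i,\qquad \Delta_y:=\pa_i\pa_i,\qquad \Delta_x:=\nabla_i\nabla_i,\qquad \Box:=\nabla_i\pa_i .\]
On functions,
\begin{equation}\label{commR}
[\pa_i,\bX]=\nabla_i,\qquad [\Delta_y,\bX]=2\Box,\qquad [\bX,\nabla_i]=\bar R_{ij}\pa_j=\tfrac12\Rm_{ipjq}\,y^p\,\Omega_{jq},
\end{equation}
where $\Omega_{jq}:=y^q\pa_j-y^j\pa_q$. A homogeneous function is identified with its restriction to $SM$, and $\|\cdot\|$ is the norm of $L^2(SM)$.

Let $E$ be the trivial line bundle or $T^*M$. A smooth $E$-valued function $u$ on $SM$ is a sum $\sum_{l\geq0} u_l$ of spherical harmonics on the fibers. We call $u_l$ its {\it mode} $l$. Set $\lambda_l:=l(l+n-2)$. If $u$ is homogeneous of degree $d$, then on $SM$
\begin{equation}\label{eigen}
\Delta_yu_l=(\lambda_d-\lambda_l)u_l .
\end{equation}
The operators $\nabla$ and $\Omega_{jq}$ preserve the modes, and $\|\Omega_{jq}u_l\|\leq l\|u_l\|$. Multiplication by $y^p$ sends the mode $l$ into the modes $l\pm1$. Hence $\bX=\bX_++\bX_-$, where $\bX_\pm$ changes the mode by $\pm1$. Let $\nabla^hu:=\nabla u-y\,\bX u$, so that
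\[ \|\nabla u_l\|^2=\|\bX_+u_l\|^2+\|\bX_-u_l\|^2+\|\nabla^hu_l\|^2 .\]
We shall use the Pestov identity for a single mode $u=u_l$ (see \cite{PSU}, \cite[Section 3]{GPSU}):
\begin{equation}\label{Pestov}
\begin{aligned}
(2l+n-1)\|\bX_+u\|^2={}&(2l+n-3)\|\bX_-u\|^2+\|\nabla^hu\|^2\\
&-\langle\bar R\,\nabla^vu,\nabla^vu\rangle-\langle{\cal F}u,\nabla^vu\rangle .
\end{aligned}
\end{equation}
Here $\nabla^v$ is the gradient along the fiber, $\|\nabla^vu\|^2=\lambda_l\|u\|^2$, and ${\cal F}$ is the curvature of $E$ contracted with $y$. Thus ${\cal F}=0$ for scalar functions, and $|{\cal F}|\leq c(n)|\Rm|$ for $E=T^*M$. Finally, put
\[ \|u\|_{s,N}^2:=\sum_{l\geq N}l^{2s}\|u_l\|^2 .\]

\section{The Cartan torsion along geodesics}\label{sectionC}

The Einstein condition plays no role in this section. We first show that, under pinching, the curvature controls the Cartan torsion.

\begin{lem}\label{lemC}
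Let $j\geq2$ be even. There is $\e_0=\e_0(n,j)\in(0,1]$ such that every closed Finsler $n$-manifold with $-1-\e\leq{\bf K}\leq-1$, $\e\leq\e_0$, and $|{\bf R}|_{j+1}\leq\Lambda$ satisfies
\[ |{\bf C}|_0\leq c(n)\sqrt{\e\Lambda},\qquad |{\bf C}|_j\leq c(n,j,\Lambda).\]
\end{lem}
{\it Proof}: We need two elementary remarks on a vector-valued function $T$ on the compact manifold $P$. First, let ${\cal A}$ be a constant symmetric matrix with no eigenvalue in $(-1,1)$. Then
\begin{equation}\label{hyp}
|T|_0\leq 2\,|XT-{\cal A}T|_0 .
\end{equation}
Indeed, let $T_\pm$ be the components of $T$ in the positive and negative spectral subspaces of ${\cal A}$. At a maximum point of $|T_\pm|$ we have $\langle XT_\pm,T_\pm\rangle=0$, hence
\[ |T_\pm|^2\leq|\langle{\cal A}T_\pm,T_\pm\rangle|\leq|XT-{\cal A}T|\,|T_\pm| .\]
Second, write $DT:=(H_aT,V_aT)$. Landau's inequality on the integral curves of $H_a$ and $V_a$ gives
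\begin{equation}\label{Landau}
|DT|_0^2\leq c\,|T|_0\,|D^2T|_0 .
\end{equation}

Let $W:={\bf R}+{\rm Id}$, so that $|W|_0\leq\sqrt n\,\e$. Evaluate (\ref{CJacobi}) on vectors of $y^\perp$. The tensor $F^2\delta^i_k-FF_{y^k}y^i$, which represents ${\rm Id}$, contributes nothing to the right hand side. Also $\pa/\pa y$ differs from $V$ by a term linear in ${\bf C}$. Hence $X^2{\bf C}={\bf C}+W*{\bf C}+\ell(DW)$, where $\ell$ is linear with constant coefficients. For the pair $U:=({\bf C},X{\bf C})$ this reads
\begin{equation}\label{U0}
XU={\cal A}_0U+W*U+\ell(DW),
\end{equation}
where ${\cal A}_0$ interchanges the two components. By (\ref{hyp}) and (\ref{Landau}), if $\e_0$ is small,
\[ |U|_0\leq c|DW|_0\leq c\sqrt{\e\Lambda}.\]

By (\ref{comm}), every tensor $T$ satisfies
\begin{equation}\label{XD}
XDT=DXT+{\cal B}\,DT+W*DT+(DW+{\bf R}*U)*T,
\end{equation}
where ${\cal B}(H_aT,V_aT)=(-V_aT,-H_aT)$. Starting from (\ref{U0}), we obtain by induction
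\begin{equation}\label{Uj}
XD^jU={\cal A}_jD^jU+W*D^jU+Z_j .
\end{equation}
Here $Z_j$ is a sum of a term linear in $D^{j+1}W$ and of terms
\[ D^pW*D^qU\quad(p+q=j,\ p\geq1),\qquad D^p{\bf R}*D^qU*D^rU\quad(p+q+r=j-1).\]
The matrix ${\cal A}_j$ is the sum of ${\cal A}_0$ and of one copy of ${\cal B}$ for each derivative. These are $j+1$ commuting symmetric involutions. As $j$ is even, all eigenvalues of ${\cal A}_j$ are odd integers, and (\ref{hyp}) applies.

Let $\mu_q:=|D^qU|_0$. By (\ref{Landau}), $\mu_q\leq c\mu_0^{1-q/j}\mu_j^{q/j}$ for $0\leq q\leq j$. If $\e_0(n,j)$ is small, the term $W*D^jU$ in (\ref{Uj}) can be absorbed, and we get
\[ \mu_j\leq 4|Z_j|_0\leq c(n,j,\Lambda)\big(1+\mu_j^{(j-1)/j}\big).\]
Thus $\mu_0,\dots,\mu_j$ are bounded in terms of $n,j,\Lambda$. By (\ref{U0}) and (\ref{XD}), a derivative of $U$ of order $\leq j$ which involves $X$ is a polynomial in $U,\dots,D^jU$ and in derivatives of ${\bf R}$ of order $\leq j+1$. So it is bounded as well.
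\qed

\bigskip

The next lemma is a stable form of Deicke's theorem. The $C^k$ norm in it is taken with respect to the Sasaki metric on the unit sphere bundle of $\alpha$.

\begin{lem}\label{lemnear}
Let $n\geq3$, $k\geq4$ and $\Lambda,\delta>0$. There are $\Lambda'=\Lambda'(n,k,\Lambda)$ and $\e=\e(n,k,\Lambda,\delta)>0$ with the following property. If $(M,F)$ is a closed Finsler $n$-manifold with $|{\bf R}|_{k+4}+|{\bf C}|_{k+4}\leq\Lambda$ and $|{\bf I}|_0\leq\e$, then its Binet--Legendre metric $\alpha$ satisfies
\[ |\nabla^j\Rm|\leq\Lambda'\quad(j\leq k),\qquad \|F^2-\alpha^2\|_{C^k}\leq\delta ,\]
and every sectional curvature of $\alpha$ is within $\delta$ of a flag curvature of $F$.
\end{lem}
{\it Proof}: Here ``bounded'' means bounded in terms of $n,k,\Lambda$. For small $\e$, fact (ii) shows that each indicatrix has Ricci curvature at least $1/2$. By Myers' theorem its diameter is at most some $d=d(n)$.

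We construct coordinates in which $F$ is bounded. Fix $e\in P$ and define
\[ \Phi(x,w,v):=\exp(v^aV_a)\exp(w^aV_a)\exp(x^aH_a+x^nX)\,e,\qquad |x|,|v|\leq1,\ |w|\leq d,\]
where $\exp$ is the time-one flow. Let $\{\omega^A\}$ be the coframe dual to $\{Y_A\}$. If a family of curves $\psi(t,z)$ in $P$ satisfies $\pa_t\psi=\xi^A(z)Y_A$, then
\begin{equation}\label{var}
\pa_t\big[\omega^A(\pa_z\psi)\big]=\pa_z\xi^A-c^A_{BC}(\psi)\,\xi^B\,\omega^C(\pa_z\psi).
\end{equation}
By (i), the $c^A_{BC}$ have bounded derivatives along the frame up to order $k+2$. Differentiate (\ref{var}) repeatedly in $z$ and apply Gronwall's inequality, for each of the three flows in turn. It follows that the coefficients of $\Phi^*\omega^A$ are bounded in $C^{k+2}$.

The projection of $\Phi$ to $M$ is a map $\phi(x)$ of $x$ alone. So the $n$ forms $\omega^i$ dual to $H_1,\dots,H_{n-1},X$ pull back to $\Theta^i_j(x,w,v)\,dx^j$. We have $\Theta(0,0,0)={\rm Id}$. Hence $\Theta(x,0,0)$ has a bounded inverse for $|x|\leq r$, where $r=r(n,k,\Lambda)>0$, and $\phi$ is a local diffeomorphism on this ball. It need not be injective; we simply pull $F$ back. Since $c^i_{BC}=0$ when $Y_B$ and $Y_C$ are both tangent to the fibers of $P\to M$, equation (\ref{var}) is a linear homogeneous equation for $\Theta$ along the last two flows. Therefore $\Theta^{-1}$ is bounded for $|x|\leq r$ and all $w,v$.

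In the coordinates $x$, the frame $\Phi$ consists of the columns of $\Theta^{-1}$. Its last column is $y$, and $(g_{ij}(x,y))=\Theta^T\Theta$. By (ii), every unit vector $y$ over $x$ is obtained with $|w|\leq d$ and $v=0$. Fix such a $w$. The map $(x,v,t)\mapsto(x,ty)$ is bounded in $C^{k+2}$. At $v=0$, $t=1$ its differential has a bounded inverse, because $\pa y/\pa v^a=e_a$ there. By the chain rule, $g_{ij}(x,y)$ is bounded in $C^{k+2}$ and uniformly positive definite for $|x|\leq r$, $|y|=1$. Writing (\ref{BL}) in polar coordinates, we see that the same is true of $a_{ij}(x)$. This gives $\Lambda'$.

If the other assertions failed for some $\delta$, there would be metrics $F_\nu$ with $|{\bf I}|_0\to0$ which violate them at $x=0$ in such coordinates. A subsequence converges in $C^{k+1}$ to a Finsler metric with ${\bf I}=0$. By Deicke's theorem the limit is Riemannian, so it is also the limit of the Binet--Legendre metrics $\alpha_\nu$. Thus $F_\nu^2-\alpha_\nu^2\to0$ in $C^{k+1}$. Since the flag curvature depends on four derivatives of the metric, this is a contradiction.
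\qed

\section{The linearized Ricci curvature}\label{sectionL}

Throughout this section $(M,\alpha)$ is a closed Riemannian $n$-manifold whose sectional curvature lies in $[-2b,-1/2]$. In particular $|\Rm|\leq c(n)b$. The function $f$ is smooth on $TM_o$ and homogeneous of degree two.

\begin{lem}\label{lemlin}
If $F^2=\alpha^2+f$, then the Ricci curvatures of $F$ and $\alpha$ are related by
\[ \Ric=\overline{\Ric}+\tfrac14Lf+{\cal N}(f),\]
where
\begin{align}
L&=-\Delta_y\bX^2+6\,\Box\bX-6\Delta_x-2{\cal K}\label{L1}\\
&=-\Delta_y\bX^2+3\bX\Delta_y\bX-3\bX^2\Delta_y+4{\cal K},\label{L2}
\end{align}
and ${\cal K}:=-\frac14\Rm_{ipjq}\Omega_{ip}\Omega_{jq}$. The remainder ${\cal N}(f)$ is a universal smooth function of $y$ and of the derivatives $\nabla^p\pa^qf$, $p+q\leq4$, and it vanishes to second order when these derivatives vanish. The operator $L$ sends the mode $l$ into the modes $l-2$, $l$, $l+2$, and
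\begin{equation}\label{top}
(Lf_l)_{l+2}=(l-2)(l+n-2)\,\bX_+^2f_l .
\end{equation}
\end{lem}
{\it Proof}: Write $G^i=\bar G^i+Q^i$, where $\bar G^i$ is the spray of $\alpha$. In normal coordinates for $\alpha$, (\ref{spray}) and (\ref{Riemann}) give the standard formulas
\begin{gather*}
Q^i=\tfrac14g^{ij}\big(\bX\pa_jf-\nabla_jf\big),\qquad g_{ij}=\delta_{ij}+\tfrac12\pa_i\pa_jf,\\
\Ric=\overline{\Ric}+2\nabla_iQ^i-\bX\pa_iQ^i+2Q^j\pa_j\pa_iQ^i-\pa_jQ^i\,\pa_iQ^j .
\end{gather*}
These prove the claim about ${\cal N}$. For the linear part, note that by (\ref{commR})
\[ \nabla_i(\bX\pa_i-\nabla_i)=\Box\bX-2\Delta_x,\qquad \pa_i(\bX\pa_i-\nabla_i)=\bX\Delta_y .\]
Hence $L=2\Box\bX-4\Delta_x-\bX^2\Delta_y$. Further,
\[ [\Box,\bX]=[\pa_i,\bX]\nabla_i+\pa_i[\nabla_i,\bX]=\Delta_x-\pa_i\bar R_{ij}\pa_j=\Delta_x+{\cal K},\]
where the last step uses the skew-symmetry of $\Rm$ in each pair of indices. Substituting $\bX^2\Delta_y=\Delta_y\bX^2-4\Box\bX+2[\Box,\bX]$, we get (\ref{L1}). Then $\Box\bX=\bX\Box+\Delta_x+{\cal K}$ and $2\Box=[\Delta_y,\bX]$ give (\ref{L2}).

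The operator ${\cal K}$ preserves the modes. The functions $f$, $\bX f$, $\bX^2f$ are homogeneous of degrees $2$, $3$, $4$. By (\ref{L2}) and (\ref{eigen}), the coefficient of $\bX_+^2f_l$ is
\[ (\lambda_{l+2}-3\lambda_{l+1}+3\lambda_l)-(\lambda_4-3\lambda_3+3\lambda_2)=\lambda_{l-1}-\lambda_1=(l-2)(l+n-2).\]
Here we used that the third differences of the quadratic polynomial $\lambda_l$ vanish.
\qed

\bigskip

For $l\geq1$, the coefficient in (\ref{top}) vanishes only at $l=2$, which corresponds to a Riemannian variation. This allows us to estimate the other modes from the top down, once the high modes are under control.

For the high modes we need the following version of the Carleman estimate of Paternain--Salo \cite{PaSa}. The geometric reason for it is that a covector on $SM$ annihilating $\bX$ evolves as a Jacobi field, whose length is the frequency along the fiber. This length is convex, so it is a Carleman weight. Since we need the full horizontal gradient on the left, we include a proof, which follows their method.

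\begin{lem}\label{lemCarleman}
There are an absolute constant $c_0$ and an integer $N_0=N_0(n,b)$ such that, for $s\geq3$, $N\geq\max(4s,N_0)$ and every smooth $E$-valued function $u$ on $SM$,
\[ \|\nabla u\|_{s-1,N}+\|u\|_{s,N}\leq\frac{c_0}{\sqrt s}\,\|\bX u\|_{s,N+1}.\]
\end{lem}
{\it Proof}: Put $w:=\bX u$, $m:=s-\frac12$ and
\[ p_l:=\|\bX_+u_l\|^2,\qquad q_l:=\|\bX_-u_l\|^2,\qquad r_l:=\|\nabla^hu_l\|^2+\tfrac14l^2\|u_l\|^2 .\]
The two curvature terms in (\ref{Pestov}) add up to at least $(\frac12\lambda_l-c(n)b\sqrt{\lambda_l})\|u_l\|^2$. So for a suitable $N_0\geq n$ and all $l\geq N_0$,
\[ p_l\geq\Big(1-\frac1l\Big)q_l+\frac{r_l}{3l}.\]
On the other hand $\bX_+u_l=w_{l+1}-\bX_-u_{l+2}$, so for $l\geq N$,
\[ p_l\leq\Big(1+\frac ml\Big)q_{l+2}+\frac{2l}m\|w_{l+1}\|^2 .\]
Since $(1+2/l)^{2m}\geq1+4m/l$ and $m/l\leq1/4$, we have
\[ l^{2m}\Big(1+\frac ml\Big)\leq(l+2)^{2m}\Big(1-\frac{3m}{2(l+2)}\Big).\]
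Multiply the two inequalities for $p_l$ by $l^{2m}$ and sum over $l\geq N$. The series converge because $u$ is smooth. As $\frac32m-1\geq m$, we obtain
\[ \sum_{l\geq N}l^{2s-2}\Big(mq_l+\frac{r_l}3\Big)\leq\frac2m\|w\|_{s,N+1}^2 .\]
Finally $p_l\leq2q_{l+2}+2\|w_{l+1}\|^2$, and hence
\[ \sum_{l\geq N}l^{2s-2}p_l\leq\Big(\frac4{m^2}+\frac2{N^2}\Big)\|w\|_{s,N+1}^2 .\]
The lemma follows by adding the last two inequalities.
\qed

\bigskip

The main step of the paper is the following estimate. It has no lower order term on the right.

\begin{lem}\label{lemmain}
There are an integer $s$ and a constant $c$, depending only on $n$ and $b$, such that for every $f$ and every smooth function $\kappa$ on $M$ with $|\kappa|\leq(n-1)b$,
\[ \|f-f_0-f_2\|\leq c\,\|Lf-4\kappa f\|_{s,3}.\]
\end{lem}
{\it Proof}: Put $h:=Lf-4\kappa f$. We begin with the high modes. Let $s\geq4$ be an integer with $\theta:=c_0/\sqrt{s-1}\leq1$, to be fixed below. Let
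\[ N:=\max(4s,N_0),\qquad A:=\|\bX^2f\|_{s,N+2}.\]
In this part of the proof, $c$ depends on $n$ and $b$ but not on $s$. Note that $(l+1)^s\leq2l^s$ for $l\geq N$.

Apply Lemma \ref{lemCarleman} to $\bX f$ with $N+1$ in place of $N$, and then to $f$:
\begin{equation}\label{high1}
\|\nabla\bX f\|_{s-1,N+1}+\|\bX f\|_{s,N+1}\leq\theta A,\qquad \|\nabla f\|_{s-1,N}+\|f\|_{s,N}\leq\theta A .
\end{equation}
By (\ref{commR}), the commutator $[\bX,\nabla]$ sends $f_l$ into the modes $l\pm1$, with norm at most $cl\|f_l\|$. So Lemma \ref{lemCarleman}, applied to the $T^*M$-valued function $\nabla f$ with $s-1$ in place of $s$, gives
\begin{equation}\label{high2}
\|\nabla^2f\|_{s-2,N}\leq\|\bX\nabla f\|_{s-1,N+1}\leq\|\nabla\bX f\|_{s-1,N+1}+c\|f\|_{s,N}\leq c\,\theta A .
\end{equation}

Now consider the modes $l\geq N+2$ of (\ref{L1}). Since $\lambda_l-\lambda_4\geq l^2/2$, we have
\[ \|\Delta_y\bX^2f\|_{s-2,N+2}\geq A/2 .\]
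Let $w:=\bX f$. By $2\Box=[\Delta_y,\bX]$ and (\ref{eigen}), $\Box w_l$ is a combination of $\bX_+w_l$ and $\bX_-w_l$ with coefficients of size at most $cl$. The operators $\Delta_x$, ${\cal K}$ and $\kappa$ preserve the modes, and $\|{\cal K}f_l\|\leq cl^2\|f_l\|$. Therefore, by (\ref{high1}) and (\ref{high2}),
\begin{align*}
A/2&\leq\|h\|_{s-2,N+2}+c\big(\|\nabla\bX f\|_{s-1,N+1}+\|\nabla^2f\|_{s-2,N}+\|f\|_{s,N}\big)\\
&\leq\|h\|_{s,3}+c\,\theta A .
\end{align*}
Fix $s=s(n,b)$ so large that $c\,\theta\leq1/4$. Then $A\leq4\|h\|_{s,3}$. From now on the constants may depend on $s$ and $N$, which depend only on $n$ and $b$. With the notation $\|u\|_*:=\|u\|+\|\nabla u\|+\|\nabla^2u\|$, we have shown that
\begin{equation}\label{high}
\sum_{l\geq N}\|f_l\|_*^2\leq c\|h\|_{s,3}^2 .
\end{equation}

We turn to the low modes. For a scalar function $u$ of mode $l$, $1\leq l\leq N$, identity (\ref{Pestov}) gives $\|u\|+\|\nabla u\|\leq c\|\bX_+u\|$. For a $T^*M$-valued function it gives $\|\nabla u\|\leq c(\|\bX_+u\|+\|u\|)$. Let $1\leq l<N$. Apply the first inequality to $\bX_+f_l$ and to $f_l$, and the second to $\nabla f_l$. Since $\|\bX_+\nabla f_l-\nabla\bX_+f_l\|\leq c\|f_l\|$ by (\ref{commR}), we find
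\[ \|f_l\|_*\leq c\|\bX_+^2f_l\| .\]
By Lemma \ref{lemlin}, the mode $h_{l+2}$ involves only $f_l$, $f_{l+2}$ and $f_{l+4}$. If $l\neq2$, the coefficient in (\ref{top}) is a nonzero integer, and so
\[ \|f_l\|_*\leq c\big(\|h_{l+2}\|+\|f_{l+2}\|_*+\|f_{l+4}\|_*\big).\]
Starting from (\ref{high}), use this for $l=N-1,N-2,\dots,3$ and then for $l=1$. We get $\|f_l\|_*\leq c\|h\|_{s,3}$ for all these $l$, which completes the proof.
\qed

\section{Proof of Theorems \ref{thmpinch} and \ref{thmgap}}

Both theorems follow from a quantitative statement, in which no equation is imposed on $F$.

\begin{thm}\label{thmstable}
For $n\geq3$ and $b\geq1$ there are integers $s$ and $k$, and for each $\Lambda'>0$ there are constants $\delta,c>0$, with the following property. Let $(M,F)$ be a closed Finsler $n$-manifold with Binet--Legendre metric $\alpha$. Suppose that the sectional curvature of $\alpha$ lies in $[-2b,-1/2]$ and that
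\[ |\nabla^j\Rm|\leq\Lambda'\quad(j\leq k),\qquad\|F^2-\alpha^2\|_{C^k}\leq\delta .\]
Then for every smooth function $\kappa$ on $M$ with $|\kappa|\leq(n-1)b$ and every smooth field of quadratic forms $q=q_{ij}(x)y^iy^j$,
\[ \|F^2-\alpha^2\|\leq c\,\|\Ric-\kappa F^2-q\|_{s,3}.\]
\end{thm}
{\it Proof}: Take $s$ from Lemma \ref{lemmain} and put $k:=2(s+4)$. Let $f:=F^2-\alpha^2$ and $Z:=\Ric-\kappa F^2-q$. The constants below depend only on $n,b,\Lambda'$. By Lemma \ref{lemlin},
\[ Z=(\overline{\Ric}-\kappa\alpha^2-q)+\tfrac14(Lf-4\kappa f)+{\cal N}(f).\]
The first bracket is a quadratic form, so it has only the modes $0$ and $2$. Lemma \ref{lemmain} gives
\begin{equation}\label{st1}
\|f-f_0-f_2\|\leq c\|Z\|_{s,3}+c\|{\cal N}(f)\|_{s,3}.
\end{equation}

The modes $0$ and $2$ of $f$ are fixed by the choice of $\alpha$. In polar coordinates, (\ref{BL}) says that on each fiber of $SM$
\[ n\int(1+f)^{-(n+2)/2}y^iy^j=\delta^{ij}\int(1+f)^{-n/2}.\]
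The trace of this identity shows that $f(1+f)^{-(n+2)/2}$ has no mode $0$. The trace-free part shows that $(1+f)^{-(n+2)/2}$ has no mode $2$. By Taylor's formula,
\begin{equation}\label{st2}
\|f_0+f_2\|\leq c\|f^2\|\leq c\,\delta\|f\| .
\end{equation}

It remains to estimate ${\cal N}(f)$. Let $\hat\nabla$ be the Levi-Civita connection of the Sasaki metric on $SM$. It differs from the derivatives $\nabla$ and $\pa$ by algebraic terms in $y$ and $\Rm$. Since ${\cal N}$ vanishes to second order, we have for small $\delta$ the pointwise bound
\[ \sum_{j\leq s}|\pa^j{\cal N}(f)|\leq c\sum_{i\leq s+4}|\hat\nabla^if|^2 .\]
Hence $\|{\cal N}(f)\|_{s,3}\leq c\sum_{i\leq s+4}\|\hat\nabla^if\|_{L^4}^2$. We now use Hamilton's interpolation inequality \cite[Theorem 12.1]{Ha}: for a tensor $T$ on a closed Riemannian manifold,
\[ \|\hat\nabla T\|_{L^r}^2\leq c\,\|T\|_{L^p}\|\hat\nabla^2T\|_{L^{p'}},\qquad \frac2r=\frac1p+\frac1{p'},\quad 2\leq r<\infty,\]
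where $c$ depends only on $r$ and the dimension. Fix $1\leq i\leq s+4$, and for $0\leq j\leq2i$ put
\[ a_j:=\|\hat\nabla^jf\|_{L^{p_j}},\qquad \frac1{p_j}=\frac12-\frac j{4i}.\]
Then $a_j^2\leq c\,a_{j-1}a_{j+1}$ for $0<j<2i$, and consequently $a_i^2\leq c\,a_0a_{2i}$. This means that
\[ \|\hat\nabla^if\|_{L^4}^2\leq c\|f\|\,\|\hat\nabla^{2i}f\|_{L^\infty}\leq c\,\delta\|f\| .\]
The same bound is clear for $i=0$. Together with (\ref{st1}) and (\ref{st2}) we obtain
\[ \|f\|\leq c\|Z\|_{s,3}+c\,\delta\|f\| ,\]
and it suffices to choose $\delta$ with $c\,\delta\leq1/2$.
\qed

\bigskip
\noindent
{\it Proof of Theorem \ref{thmgap}}: Let $k_1$ be the integer $k$ of Theorem \ref{thmstable}, and put $k:=k_1+4$. Take $\Lambda'=\Lambda'(n,k_1,\Lambda)$ from Lemma \ref{lemnear}, then $\delta\leq1/2$ from Theorem \ref{thmstable}, and then $\e$ from Lemma \ref{lemnear}. If $|{\bf I}|_0\leq\e$, all hypotheses of Theorem \ref{thmstable} hold. If $F$ is Einstein, then $\Ric=\kappa F^2$ with $|\kappa|\leq(n-1)b$, and we take $q=0$. If $F$ is Ricci-quadratic, we take $\kappa=0$ and $q=\Ric$. In both cases $F=\alpha$. This proves (a).

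For (b), consider a point of $P$ where $|{\bf I}|$ is largest. By (\ref{IJacobi}) and ${\bf K}\leq-1$, at this point
\[ 0\geq\tfrac12X^2|{\bf I}|^2\geq\langle X^2{\bf I},{\bf I}\rangle\geq|{\bf I}|^2-2\sqrt n\,|{\bf S}|_2\,|{\bf I}| .\]
Thus $|{\bf I}|_0\leq2\sqrt n\,|{\bf S}|_2$, and (b) follows from (a) after decreasing $\e$.
\qed

\bigskip
\noindent
{\it Proof of Theorem \ref{thmpinch}}: Choose an even integer $j\geq k(n,2)$, where $k(n,2)$ is given by Theorem \ref{thmgap}, and put $k:=j+1$. Let $\e\leq\e_0(n,j)$. Then $-2\leq{\bf K}\leq-1$. By Lemma \ref{lemC},
\[ |{\bf R}|_j+|{\bf C}|_j\leq\Lambda_1,\qquad|{\bf I}|_0\leq c(n)\sqrt{\e\Lambda},\]
where $\Lambda_1$ depends only on $n$ and $\Lambda$. For $\e$ small in terms of $n$ and $\Lambda$, Theorem \ref{thmgap} (a) applies.
\qed

\bigskip
\noindent
{\it Proof of Corollary \ref{corlocal}}: Rescale $\alpha_0$ so that its sectional curvature lies in an open interval $(-b,-1)$. The bounds for ${\bf K}$ and the norms $|{\bf R}|_k$, $|{\bf C}|_k$, $|{\bf I}|_0$ depend continuously on $F$ in the $C^\infty$ topology, and ${\bf I}=0$ for $\alpha_0$. So (a) follows from Theorem \ref{thmgap} (a). By a theorem of N. Koiso, a closed Riemannian Einstein manifold of negative sectional curvature and dimension $\geq3$ is isolated among Riemannian Einstein metrics, up to scaling and isometry (see \cite[Section 12.H]{Be}). With (a) this gives (b). In (c), the set of parameters at which the metric is Riemannian is nonempty and closed, and it is open by (a).
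\qed

\bigskip

Our method leaves two questions.
\begin{enumerate}
\item[(a)] Does Theorem \ref{thmpinch} hold with $\e=\e(n)$ and no bound on the derivatives of ${\bf R}$?
\item[(b)] Can the smallness assumptions in Theorem \ref{thmgap} be removed? The descent in Lemma \ref{lemmain} uses the fact that $\bX$ changes the mode by exactly one, and we know no replacement for this far from Riemannian metrics.
\end{enumerate}

\section{An Example}\label{sectionExample}

We show that Corollary \ref{corlocal} (a) and Lemma \ref{lemmain} both fail for nonpositive curvature. The metrics below belong to Szab\'o's family of Berwald metrics on products, whose curvature is computed in \cite[Section 5]{Sh1}.

Let $(M_1,\alpha_1)$ and $(M_2,\alpha_2)$ be closed Riemannian manifolds of nonpositive sectional curvature. On $M_1\times M_2$ put
\[ \alpha^2:=\alpha_1^2+\alpha_2^2,\qquad f:=\frac{\alpha_1^2\alpha_2^2}{\alpha^2},\qquad F_t:=\sqrt{\alpha^2+tf}.\]
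For small $t$, $F_t$ is a Finsler metric, and $F_t\to\alpha$ in $C^\infty$ as $t\to0$. The polynomial $\alpha_1^2\alpha_2^2$ is not divisible by $\alpha^2$. Hence $f_4\neq0$, and $F_t$ is not Riemannian for $t\neq0$.

Parallel translation of $\alpha$ preserves $\alpha_1$ and $\alpha_2$, so $\nabla f=0$. In the proof of Lemma \ref{lemlin} we then have $Q^i=0$. Thus $F_t$ has the same spray and the same Riemann curvature $R^i_{\ k}$ as $\alpha$. The eigenvalues of $R^i_{\ k}$ are nonpositive, so $F_t$ has ${\bf K}\leq0$. Moreover $\Ric=\overline{\Ric}$ and $Lf=0$. Therefore every $F_t$ is Ricci-quadratic, and it is Einstein when both factors are flat.

\end{document}
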